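\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\vps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\U}{\mathbf U}
\newcommand{\FP}{\mathbf P}
\newcommand{\FI}{\mathbf I}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\J}{\mathsf J}
\newcommand{\HL}{\mathsf H}
\newcommand{\one}{\mathbf 1}

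\begin{document}

\title[The Boltzmann equation with an elastic plate]{On the interaction of a rarefied gas with an undamped elastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the hard-sphere Boltzmann equation in a three-dimensional periodic layer, one wall of which is an elastic plate. The plate is driven by the gas pressure, reflects the molecules diffusely, and has no damping of its own. We prove that small perturbations of equilibrium give rise to a unique global solution, which decays exponentially and depends Lipschitz continuously on the data. The starting point is the coupled energy structure found by Chang, Duan and Liu for a rigid piston in one dimension. We add two ingredients. An observability inequality shows that the gas alone damps all modes of the plate at a uniform rate. A mixed norm, which sees a one-dimensional piston along each tangential line, shows that the pressure depends on the moving wall without loss of derivatives, although the domain is not convex and the distribution function may be discontinuous.
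\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a gas is confined to a gap comparable with its mean free path, the force it exerts on the walls has to be computed from the Boltzmann equation. If a wall is flexible, as in many micro-mechanical devices, this force changes the region occupied by the gas. One is then led to a free boundary problem in which the unknown boundary is a surface.

We study the following model. Let $\T^2=\R^2/\mathbb Z^2$, and write $x=(x',y)\in\T^2\times\R$ and $v=(v',v_3)\in\R^2\times\R$. The gas occupies
\[
\Omega(t)=\{(x',y):\ \eta(t,x')<y<1\}.
\]
Wall $0$, given by $y=\eta$, is a plate whose points move vertically with velocity $u=\pa_t\eta$. Wall $1$, given by $y=1$, is rigid. The distribution function $F\ge0$ solves
\begin{equation}\label{BE}
\pa_tF+v\cdot\nabla_xF=Q(F,F),\qquad x\in\Omega(t),\ v\in\R^3,
\end{equation}
with the hard-sphere operator
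\[
Q(G,F)=Q_+(G,F)-Q_-(G,F)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\mathbf n|\,[G(p_*)F(p)-G(v_*)F(v)]\,d\mathbf n\,dv_*,
\]
where $p=v-[(v-v_*)\cdot\mathbf n]\mathbf n$ and $p_*=v+v_*-p$. Put
\[
\om^0=v_3-u-v'\cdot\nabla_{x'}\eta,\qquad \om^1=-v_3,\qquad \om^i_\pm=\max\{\pm\om^i,0\}.
\]
At wall $i$, a velocity is \emph{emitted} if $\om^i>0$ and \emph{incident} if $\om^i<0$. With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, diffuse reflection means that
\begin{equation}\label{BC}
F|_{y=\eta,\ \om^0>0}=(1+\rho^0)\mu(v-ue_3),\qquad F|_{y=1,\ \om^1>0}=(1+\rho^1)\mu(v),\qquad \int_{\R^3}\om^iF|_{\text{wall }i}\,dv=0 .
\end{equation}
The last condition determines the wall densities $\rho^i(t,x')$. The outer side of the plate is exposed to the constant pressure $1$, so that
\begin{equation}\label{PL}
m_p\pa_t^2\eta+\CA\eta=1-\int_{\R^3}\om^0v_3F|_{y=\eta}\,dv,\qquad \CA=\kappa_2\Delta_{x'}^2-\kappa_1\Delta_{x'}+\kappa_0 .
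\end{equation}
Here $m_p,\kappa_2>0$ and $\kappa_1,\kappa_0\ge0$. Equation \eqref{PL} contains no friction or structural damping. We prescribe
\begin{equation}\label{ID}
(F,\eta,\pa_t\eta)|_{t=0}=(F_0,\eta_0,\eta_1),\qquad \int_{\Omega(0)\times\R^3}F_0\,dx\,dv=1 .
\end{equation}
The equilibrium with this mass is $(F,\eta)=(\mu,0)$.

Earlier work falls into three groups.

\begin{itemize}
\item \emph{Moving walls in kinetic theory.} Rigid bodies in a collisionless gas have been studied since Caprino, Marchioro and Pulvirenti \cite{CMP}. For a collisional gas, Tsuji and Aoki \cite{TA} computed the decay of a pendulum, and Duan and Zhang \cite{DZ} treated a wall with a prescribed periodic motion. The closest work is that of Chang, Duan and Liu \cite{CDL}. They proved global well-posedness and exponential stability for a rigid piston, in slab symmetry, with a Maxwellian reservoir behind the piston. They name gas--structure interaction in several dimensions as a direction left open.

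\item \emph{Fluids and plates.} For viscous fluids there is a large theory. We refer to \cite{CDEG,Gr,BS} for weak solutions, to \cite{GH,MT} for strong solutions with a damped structure, and to \cite{BKLM,Liu} for recent global results. This theory rests on the smoothing effect of viscosity, which \eqref{BE} does not have.

\item \emph{The Boltzmann equation in fixed domains.} The $L^2$--$L^\infty$ theory is due to Guo \cite{Guo}; see also \cite{EGKM,CZ}. In non-convex domains, discontinuities form at the wall and enter the gas \cite{Kim}, and the natural regularity is $BV$ \cite{GKTT}. The weighted $W^{1,p}$ method of \cite{CKL}, by which uniqueness is obtained in \cite{CDL}, is therefore not available above a corrugated plate.
\end{itemize}

Our aim is to prove that \eqref{BE}--\eqref{ID} is globally well posed near equilibrium and exponentially stable, with no symmetry assumption. We know of no earlier existence result, even local in time, for the Boltzmann equation coupled to a deformable wall. From \cite{CDL} we take the key idea. The gas and the wall share one quadratic energy, in which the linear interface terms cancel, and the conservation of mass provides a restoring force.

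Section \ref{s2} contains the main theorem and an outline of the proof. The coupled energy identity is derived in Section \ref{s3} and turned into $L^2$ decay in Section \ref{s4}. Pointwise bounds are proved in Section \ref{s5}. In Section \ref{s6} we compare solutions in two different moving domains. This gives stability and regularity in Section \ref{s7}, and existence in Section \ref{s8}. The Appendix contains the facts we use about the collision operator, and Ne\v cas' inequality.

\section{Main results}\label{s2}

Write $F=\mu+\sqrt\mu f$ and $F_0=\mu+\sqrt\mu f_0$. Let
\[
\Gamma_+(f,g)=\mu^{-1/2}Q_+(\sqrt\mu f,\sqrt\mu g),\qquad \nu[f]=\iint|(v-v_*)\cdot\mathbf n|(\sqrt\mu f)(v_*)\,d\mathbf n\,dv_*,\qquad \nu=\nu[\sqrt\mu].
\]
Let $L=\nu-K$ be the linearized collision operator, and $\FP$ the orthogonal projection of $L^2_v$ onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$. With $\nu_f=\nu+\nu[f]$, equation \eqref{BE} becomes
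\begin{equation}\label{feq}
(\pa_t+v\cdot\nabla_x+\nu_f)f=Kf+\Gamma_+(f,f),
\end{equation}
and the emitted values of $f$ are
\begin{equation}\label{bdef}
b^0=\sqrt\mu\,\big[(1+\rho^0)e^{uv_3-u^2/2}-1\big],\qquad b^1=\rho^1\sqrt\mu .
\end{equation}
We regard $b^0,b^1$ as defined for all $v$. Functions on $\Omega(t)$ are extended by zero.

Set $z=(t,x')$ and $\hat v=(1,v')$. The backward ray from $(z,y,v)$ is $s\mapsto(z-s\hat v,y-sv_3)$. For a point on a wall we consider only incident $v$. Let $\tau^i$ be the first $s\in(0,t]$ at which this straight line meets wall $i$, with $\tau^i=\infty$ if there is none. Let $s_b=\min\{t,\tau^0,\tau^1\}$ and $E(s)=\exp(-\int_0^s\nu_f)$, the integral being taken along the ray. On the closed domain define
\[
\CT\varphi=\int_0^{s_b}E(s)\varphi(z-s\hat v,y-sv_3,v)\,ds,\qquad
\CB b=\sum_{i}\one_{\{s_b=\tau^i\}}E(s_b)b^i(z-s_b\hat v,v),
\]
and $\mathcal If_0=\one_{\{s_b=t\}}E(t)f_0(x-tv,v)$. Given a \emph{wall state} $\U=(\eta,\rho)$, where $\rho=(\rho^0,\rho^1)$ and $\eta$ has the initial data \eqref{ID}, the \emph{inflow problem} is
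\begin{equation}\label{mild}
f=\mathcal If_0+\CB b+\CT\big(Kf+\Gamma_+(f,f)\big).
\end{equation}
This formula also defines the incident traces of $f$. The walls feel the gas through the three moments
\[
\J[f]=(\J^0,\J^1,\J^2)=\Big(\int\om^0_-\sqrt\mu f|_{y=\eta}\,dv,\ \int\om^1_-\sqrt\mu f|_{y=1}\,dv,\ \int\om^0_-v_3\sqrt\mu f|_{y=\eta}\,dv\Big).
\]
Since $\int\om^0\mu\,dv=-u$ and $\int\om^0v_3\mu\,dv=1$, the zero flux conditions and \eqref{PL} read
\begin{equation}\label{coup}
\int\om^0\sqrt\mu f\,dv=u,\qquad \int\om^1\sqrt\mu f\,dv=0,\qquad m_p\pa_t^2\eta+\CA\eta=-\int\om^0v_3\sqrt\mu f\,dv .
\end{equation}
Equivalently,
\begin{equation}\label{coup2}
\rho=\Phi(\nabla_z\eta,\J),\qquad m_p\pa_t^2\eta+\CA\eta=\Pi(\nabla_z\eta,\J),
\end{equation}
where
\[
\Phi^0=\frac{\sqrt{2\pi}}{\sqrt{1+|\nabla_{x'}\eta|^2}}\Big(\int\om^0_-\mu\,dv+\J^0\Big)-1,\quad \Phi^1=\sqrt{2\pi}\J^1,\quad \Pi=\J^2-\int\om^0_+v_3\sqrt\mu\,b^0|_{\rho^0=\Phi^0}\,dv .
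\]
The functions $\Phi,\Pi$ are Lipschitz near the origin and vanish there. A \emph{solution} is a pair $(f,\U)$ satisfying \eqref{mild} and \eqref{coup2}.

We now fix the norms. Let $w=e^{\vartheta|v|^2}$ with $0<\vartheta<1/4$, and $\langle v\rangle=(1+|v|^2)^{1/2}$. We write $\|\cdot\|$ for $L^2$ norms at a fixed time. On a time interval $[0,T]$, put
\begin{gather*}
\|\eta\|_{\CH}=\|\eta\|_{H^2(\T^2)}+\|\pa_t\eta\|,\qquad
\|\U\|_T=\|\eta\|_{L^\infty_t\CH}+\|\eta\|_{L^2_t\CH}+\|\rho\|_{L^2_z},\\
[\U]_0=\sup_{t\le T}e^{\lambda t}\big(\|\nabla_z\eta(t)\|_\infty+\|\rho(t)\|_\infty\big),\qquad [\U]_1=\|\U\|_T+\|\nabla_z\U\|_T,\\
\|\varphi\|_X=\Big\|\iint_{\R^2}|\varphi|\,dy\,dv_3\Big\|_{L^2_{z,v'}} .
\end{gather*}
The rate $\lambda>0$ is chosen in Section \ref{s5}. Sobolev's embedding and Agmon's inequality $\|\varphi\|_\infty^2\le C\|\varphi\|\|\varphi\|_{H^2}$ on $\T^2$ give
\begin{equation}\label{agmon}
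\|\eta\|_\infty+\|\nabla_z\eta\|_{C^{0,1/2}_z}\le C[\U]_1,\qquad \|\nabla_z\eta(t)\|_\infty^2\le C[\U]_1\|\eta(t)\|_{\CH}.
\end{equation}
Constants $C,c>0$ depend only on $\vartheta,m_p,\kappa_0,\kappa_1,\kappa_2$, and never on $T$. ``Small'' means below a threshold of the same kind. We take $f_0$ to be defined for all $y\in\R$, and measure the data by
\[
\vps=\|wf_0\|_\infty+\|w\nabla_xf_0\|_\infty+\|\eta_0\|_{H^4}+\|\eta_1\|_{H^2}.
\]

\begin{theorem}\label{main}
There are $\vps_0,M_*,\lambda,C>0$ with the following properties. If $F_0\ge0$ satisfies \eqref{ID} and $\vps\le\vps_0$, then \eqref{BE}--\eqref{ID} has a global solution with $F\ge0$. For all $t,T\ge0$,
\begin{gather}
\|wf(t)\|_\infty+\|\eta(t)\|_{H^3}+\|\pa_t\eta(t)\|_{H^1\cap L^\infty}\le C\vps e^{-\lambda t},\label{decay}\\
\|\eta(t)\|_{H^4}+[\U]_1\le C\vps .\label{reg}
\end{gather}
On each interval $[0,T]$ it is the only solution such that
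\begin{equation}\label{small}
\sup_{t\le T}\|wf(t)\|_\infty+[\U]_1\le M_* .
\end{equation}
Any two such solutions satisfy, for all $T$,
\begin{equation}\label{lip}
\|f-\tilde f\|_X+\|\U-\tilde\U\|_T\le C\big(\|w(f_0-\tilde f_0)\|_\infty+\|\eta_0-\tilde\eta_0\|_{H^2}+\|\eta_1-\tilde\eta_1\|\big).
\end{equation}
\end{theorem}

\begin{remark}
The datum $F_0$ need not satisfy the boundary conditions, and $\kappa_0=\kappa_1=0$ is allowed. For data independent of $x'$ we obtain a piston which, unlike that of \cite{CDL}, feels no drag from outside. Even in that case, \eqref{lip} improves on the stability estimate of \cite{CDL} in being uniform in time. On the other hand, we ask $f_0$ to be Lipschitz in $x$, where \cite{CDL} asks for a weighted $W^{1,p}$ bound. Our constants are not explicit, and membranes ($\kappa_2=0$) are not covered.
\end{remark}

\subsection{Key points and strategies}

\mbox{}

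\smallskip
\noindent$\bullet$ \emph{Cancellation at the plate.} To first order the plate emits $(\rho^0+uv_3)\sqrt\mu$. If the trace of $f$ is expanded around this profile, the work of the pressure cancels at every point of the plate. This is the mechanism of \cite{CDL}.

\smallskip
\noindent$\bullet$ \emph{Damping by the gas alone.} Without a reservoir, the dissipation that remains does not contain $u$, since a gas moving with the plate dissipates nothing. We recover $u$ from an observability inequality, which uses the rigid wall. The conservation of mass then controls the mean of $\eta$.

\smallskip
\noindent$\bullet$ \emph{Regularity of the pressure.} Pointwise bounds on $f$ require $u\in L^\infty$, whereas the plate energy gives only $u\in L^2$. We therefore need derivatives of the pressure. For the same reason, uniqueness requires an estimate of pressure differences in $L^2_z$. An estimate in $L^{1+\delta}$, as in \cite{CDL}, would lose derivatives in \eqref{PL}.

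Both needs are met by the norm $X$. For fixed $v'$, the molecules above a line $t\mapsto x'+tv'$ see a one-dimensional piston. In the variables $(y,v_3)$ of this piston we use $L^1$, which tolerates jumps. Across the lines we use $L^2$, which suits the plate. Rays that graze the plate are handled by the monotonicity of $\tau^0$ in $v_3$, so no convexity or curvature bound is needed.

\section{Boundary interaction between $\eta$, $u$ and $f$}\label{s3}

In this section and the next, $\eta$ is a given function with $\|\eta\|_{C^1_z}$ small, and $u=\pa_t\eta$. For fixed $v$, integration along rays and the area formula give Green's formula
\begin{equation}\label{green}
\frac d{dt}\int_{\Omega(t)}\varphi\,dx=\int_{\Omega(t)}(\pa_t+v\cdot\nabla_x)\varphi\,dx+\sum_i\int_{\T^2}\om^i\varphi|_{\text{wall }i}\,dx'.
\end{equation}
In particular, solutions conserve mass, and by \eqref{ID} this means that
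\begin{equation}\label{mass}
\iint\sqrt\mu f\,dx\,dv=\int\eta\,dx' .
\end{equation}

Write $|g|_\pm^2=\sum_i\iint\om^i_\pm g^2|_{\text{wall }i}\,dx'dv$ and $|g|_\pa^2=|g|_+^2+|g|_-^2$. Let $g$ solve
\begin{equation}\label{lin}
\pa_tg+v\cdot\nabla_xg+Lg=S\quad\text{in }\Omega(t),
\end{equation}
with $\|\nu^{1/2}g\|$, $\|\nu^{-1/2}S\|$ and $|g|_\pa$ in $L^2(0,T)$. Given $\sigma=(\sigma^0,\sigma^1)$ and $\xi$ in $L^2_z$, define the wall profiles
\begin{equation}\label{ell}
\ell^0=(\sigma^0+\xi v_3)\sqrt\mu,\qquad \ell^1=\sigma^1\sqrt\mu,
\end{equation}
and put
\[
\CD=\|\nu^{1/2}(\FI-\FP)g\|^2+|g-\ell|_\pa^2,\qquad \CG=\|\nu^{1/2}g\|^2+\|\sigma\|^2+\|\xi\|^2 .
\]
We shall use two cases.

\emph{Inflow case.} Here $\sigma=\xi=0$, $\CE=\|g\|^2$ and $\CS=\|\nu^{-1/2}S\|^2+|g|_+^2$.

\emph{Coupled case.} Here $\xi=\pa_t\zeta$ for some $\zeta\in L^\infty_t\CH$. We introduce the defects in \eqref{coup} and \eqref{mass},
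\begin{gather*}
r^0=\int\om^0\sqrt\mu g\,dv-\xi,\qquad r^1=\int\om^1\sqrt\mu g\,dv,\\
q=m_p\pa_t^2\zeta+\CA\zeta+\int\om^0v_3\sqrt\mu g\,dv,\qquad n=\iint\sqrt\mu g\,dx\,dv-\int\zeta\,dx',
\end{gather*}
assume $q\in L^2_z$, and set
\[
\CE=\|g\|^2+m_p\|\xi\|^2+(\CA\zeta,\zeta),\qquad \CS=\|\nu^{-1/2}S\|^2+|g-\ell|_+^2+\|r\|^2+\|q\|^2+n^2 .
\]

\begin{proposition}\label{energy}
In both cases, for every $\theta>0$ with $\theta\ge2\|u\|_\infty$,
\begin{equation}\label{en}
\frac d{dt}\CE+c\CD\le\theta\CG+C_\theta\CS .
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{green} to $g^2$. The inflow case follows at once from the coercivity of $L$. In the coupled case, write $g^2=(g-\ell)^2+2g\ell-\ell^2$ on the walls. At the plate,
\[
\int\om^0g\ell^0\,dv=\sigma^0(\xi+r^0)+\xi(q-m_p\pa_t\xi-\CA\zeta),\qquad
\int\om^0(\ell^0)^2\,dv=2\sigma^0\xi-u\big((\sigma^0)^2+\xi^2\big).
\]
At the rigid wall the two corresponding integrals are $\sigma^1r^1$ and $0$. The terms $\sigma^0\xi$ cancel, and the plate terms form a time derivative. Hence
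\[
\frac d{dt}\CE+2(Lg,g)+|g-\ell|_-^2=|g-\ell|_+^2+2(S,g)+\int\big[2\sigma\cdot r+2\xi q+u((\sigma^0)^2+\xi^2)\big]dx' ,
\]
which gives \eqref{en}.
\end{proof}

The wall variables are controlled by the gas in the bulk.

\begin{lemma}\label{trace}
For every interval $I\subset[0,T]$ and every $t_*\in\bar I$,
\[
\int_I\CG\,dt\le C\|g(t_*)\|^2+C\int_I\big(\|g\|^2+\CD+\|\nu^{-1/2}S\|^2\big)dt .
\]
\end{lemma}

\begin{proof}
Clearly $\|\nu^{1/2}g\|^2\le C(\|g\|^2+\CD)$. Let $B_\pm=\{|v'|<1,\ 1<\pm v_3<2\}$, so that $\pm\om^0\ge1/2$ on $B_\pm$. Apply \eqref{green} to $(\frac12-y)_+\one_{B_+}g^2$ for $t<t_*$, and to $(\frac12-y)_+\one_{B_-}g^2$ for $t>t_*$. The terms at the endpoints of $I$ have a favourable sign. So the square integral of $g|_{y=\eta}$, taken over $B_+$ before $t_*$ and over $B_-$ after $t_*$, is bounded by the right-hand side. The same then holds for $\ell^0$. As $\sqrt\mu$ and $v_3\sqrt\mu$ are linearly independent on $B_\pm$, this bounds $\sigma^0$ and $\xi$. For $\sigma^1$, use $(y-\frac12)_+$ and exchange $B_+$ and $B_-$.
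\end{proof}

\section{Macroscopic estimates and $L^2$ decay}\label{s4}

The result of this section is the following.

\begin{proposition}\label{L2}
There is $\lambda_0>0$ such that the following holds for $0\le\alpha\le\lambda_0$. In the inflow case,
\begin{equation}\label{L2a}
\sup_{t\le T}e^{2\alpha t}\|g\|^2+\int_0^Te^{2\alpha t}\CG\,dt\le C\|g(0)\|^2+C\int_0^Te^{2\alpha t}\CS\,dt .
\end{equation}
In the coupled case,
\begin{equation}\label{L2b}
\sup_{t\le T}e^{2\alpha t}\big(\|g\|^2+\|\zeta\|_\CH^2\big)+\int_0^Te^{2\alpha t}\big(\CG+\|\zeta\|_\CH^2\big)dt\le C\big(\|g(0)\|^2+\|\zeta(0)\|_\CH^2\big)+C\int_0^Te^{2\alpha t}\CS\,dt .
\end{equation}
\end{proposition}

We first prove an observability inequality, in which $\sigma$ and $\xi$ are arbitrary. The argument by contradiction follows \cite{Guo}. Compactness up to the wall comes from Ne\v cas' inequality in space-time, in the spirit of \cite{AAMN,DHHM}.

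\begin{lemma}\label{obs}
Let $I\subset[0,T]$ have length $1$, and let $a=\int_I\int\sigma^0\,dx'dt$. Then
\[
\int_I\Big(\|\nu^{1/2}(g-a\sqrt\mu)\|^2+\sum_i\|\sigma^i-a\|^2+\|\xi\|^2\Big)dt\le C\int_I\big(\CD+\|\nu^{-1/2}S\|^2\big)dt .
\]
\end{lemma}

\begin{proof}
Subtracting $a\sqrt\mu$ from $g$ and $a$ from $\sigma^i$, we may assume that $a=0$ and $I=(0,1)$. By Lemma \ref{trace}, averaged over $t_*$, it suffices to bound $\int_I\|g\|^2dt$.

If no such bound holds for small $\eta$, there are sequences with $\|\eta_j\|_{C^1}\to0$, $\int_I\|g_j\|^2=1$ and $\int_I(\CD_j+\|\nu^{-1/2}S_j\|^2)\to0$. By Lemma \ref{trace} we may assume that $(\sigma_j,\xi_j)\rightharpoonup(\sigma,\xi)$ in $L^2_z$. Use the variable $Y=(y-\eta_j)/(1-\eta_j)$, and regard $g_j$ as a function of $(t,x',Y)\in\mathcal O=(0,1)^4$ and $v$. Let $\psi$ be a polynomial in $v$ times $\sqrt\mu$, and let $\phi(z,Y)$ be smooth with compact support in $z\in(0,1)^3$. Testing \eqref{lin} with $\psi\phi$ gives
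\begin{equation}\label{weak}
\int_{\mathcal O\times\R^3}\FP g_j\,\psi\,(\hat v\cdot\nabla_z+v_3\pa_Y)\phi+\sum_i(-1)^i\iint v_3\ell^i_j\,\psi\,\phi|_{Y=i}\,dz\,dv=o(1)\|\phi\|_{H^1(\mathcal O)} .
\end{equation}
Write $\FP g_j=(\mathsf a+\mathsf b\cdot v+\mathsf c|v|^2)\sqrt\mu$, omitting the index $j$, and let $\nabla$ be the gradient in $(x',Y)$. The thirteen functions $1,v_k,v_kv_l,v_k|v|^2$ are linearly independent. Hence \eqref{weak} shows that
\begin{equation}\label{13}
\pa_t\mathsf a,\qquad \pa_t\mathsf b+\nabla\mathsf a,\qquad \pa_k\mathsf b_l+\pa_l\mathsf b_k+2\delta_{kl}\pa_t\mathsf c,\qquad \nabla\mathsf c
\end{equation}
tend to $0$ in $H^{-1}(\mathcal O)$.

Every third derivative of $(\mathsf a,\mathsf b,\mathsf c)$ in $(t,x',Y)$ is a linear combination of second derivatives of \eqref{13}. To see this, work modulo \eqref{13} and its derivatives. Then $\nabla\mathsf c\equiv0$ and $\pa_t\mathsf a\equiv0$. The usual identity for the symmetric gradient gives $\nabla^2\mathsf b\equiv0$, and $\pa_t^2\mathsf b\equiv-\nabla\pa_t\mathsf a\equiv0$. Finally, $\pa_t^3\mathsf c\equiv-\pa_t^2\pa_1\mathsf b_1\equiv0$ and $\nabla^3\mathsf a\equiv-\pa_t\nabla^2\mathsf b\equiv0$.

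The third derivatives thus tend to $0$ in $H^{-3}(\mathcal O)$. By Lemma \ref{necas} and the compactness of $L^2\subset H^{-1}$, a subsequence of $g_j$ converges strongly in $L^2$. The limit $g=(\mathsf a+\mathsf b\cdot v+\mathsf c|v|^2)\sqrt\mu$ has norm $1$, its coefficients are polynomials, and \eqref{13} vanishes for it. Passing to the limit in \eqref{weak}, we find $g=\ell^i$ on $Y=i$.

In particular, $\mathsf b=0$ and $\mathsf c=0$ on $Y=1$. So $\mathsf c=0$. Then $\mathsf b(t,\cdot)$ is a rigid motion vanishing on a plane, and $\mathsf b=0$. It follows that $\mathsf a$ is a constant. This constant equals $\sigma^0$, which has mean zero. Thus $g=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{L2}]
\emph{Step 1. A unit interval.} Let $I=(k,k+1)\subset[0,T]$ and $\Theta^2=\int_I(\CD+\CS)dt$. We claim that
\begin{equation}\label{unit}
\int_I\CG\,dt\le C\Theta^2,\qquad \inf_I\CE\le C\Theta^2 .
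\end{equation}
In the inflow case this is Lemma \ref{obs} with $a=0$.

In the coupled case, let $O(\Theta)$ denote terms of $L^2$ norm at most $C\Theta$ on $I$, and put $\bar\zeta=\int\zeta\,dx'$. We have $\int\om^0v_3\sqrt\mu\,\ell^0dv=\sigma^0-u\xi$. So Lemma \ref{obs} and the definitions of $q$ and $n$ give
\[
\xi=O(\Theta),\qquad m_p\pa_t\xi+\CA\zeta=-a+O(\Theta),\qquad \bar\zeta=a|\Omega(t)|+O(\Theta).
\]
Take a fixed bump function $0\le\chi\in C_c^\infty(I)$ with $\int\chi=1$. Testing the second relation with $\chi$ and using the other two, we obtain
\[
|a|\Big(1+\kappa_0\int\chi|\Omega(t)|\,dt\Big)\le C\Theta .
\]
This proves the first bound in \eqref{unit}, and also $\bar\zeta=O(\Theta)$. Testing with $\chi^2\zeta$ gives
\[
\int\chi^2(\CA\zeta,\zeta)\,dt\le C\Theta\big(\Theta+\|\chi\zeta\|_{L^2_z}\big).
\]
By Poincar\'e's inequality, $\int\chi^2\CE\,dt\le C\Theta^2$. This proves the second bound.

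\emph{Step 2. Iteration.} Fix $\theta$ small in \eqref{en}. By \eqref{unit},
\[
\CE(k+1)\le C\Theta^2,\qquad \CE(k+1)+c\Theta^2\le\CE(k)+C\int_I\CS\,dt .
\]
Therefore $(1+c_0)\CE(k+1)\le\CE(k)+C\int_I\CS\,dt$ for some $c_0>0$. For $k\le t\le\min\{k+1,T\}$, Lemma \ref{trace} with $t_*=k$, \eqref{en} and Gr\"onwall's inequality give
\[
\CE(t)+\int_k^t\CG\,ds\le C\CE(k)+C\int_k^t\CS\,ds .
\]
Choose $\lambda_0$ with $e^{4\lambda_0}<1+c_0$, multiply by $e^{2\alpha k}$, and sum over $k$. We get \eqref{L2a}, and \eqref{L2b} with $\CE$ in place of $\|g\|^2+\|\zeta\|_\CH^2$ on the left. To finish, note that $\|\zeta\|_\CH^2\le C(\CE+\bar\zeta^2)$, that $\bar\zeta^2\le C(\CE+n^2)$, and that $|\frac d{dt}\bar\zeta^2|\le\bar\zeta^2+C\CE$.
\end{proof}

\section{$L^\infty$ estimate}\label{s5}

Let $\nu_0=\frac12\min\nu$ and $\lambda=\frac14\min\{\lambda_0,\nu_0\}$. If $\|wf\|_\infty$ is small, Lemma \ref{coll} gives $E(s)\le e^{-\nu s/2}\le e^{-\nu_0s}$. We call a wall state \emph{admissible}, with parameters $(m,M)$, if
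\[
[\U]_0\le m,\qquad [\U]_1\le M,\qquad \vps\le m\le M,\qquad M\text{ is small}.
\]
A solution satisfying \eqref{small}, where $M_*$ is a small constant, is called a \emph{small solution}.

\begin{proposition}\label{Linf}
{\rm(a)} If $\U$ is admissible, then \eqref{mild} has exactly one solution with $\sup_t\|wf\|_\infty$ small. It satisfies $F\ge0$ and
\begin{equation}\label{finf}
\|wf(t)\|_\infty\le Cme^{-\lambda t}.
\end{equation}
{\rm(b)} Every small solution satisfies
\begin{equation}\label{low}
\|f(t)\|+\|\eta(t)\|_\CH\le C\vps e^{-2\lambda t},\qquad \|\U\|_T\le C\vps,\qquad [\U]_0\le C\sqrt{\vps(\vps+[\U]_1)} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. A priori bound for the inflow problem.} We use the $L^2$--$L^\infty$ argument of \cite{Guo}. Let $f$ solve \eqref{mild}, with $\delta_*=\|wf\|_\infty+\|\rho\|_\infty+\|\eta\|_{C^1}$ small on $[0,T]$. Put
\[
N=\sup_te^{\lambda t}\|wf(t)\|_\infty,\qquad N_2=\sup_te^{\lambda t}\|f(t)\| .
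\]
The function $f$ solves \eqref{lin} with $S=\Gamma_+(f,f)-\nu[f]f$, and $\|\nu^{-1/2}S\|\le C\delta_*\|\nu^{1/2}f\|$ by Lemma \ref{coll}. Also $|wb|\le C(|\rho|+|u|)$. We apply \eqref{L2a} on $[0,t]$ with $\alpha=\lambda_0$ and absorb $S$. This gives $N_2\le C(\vps+[\U]_0)$.

Next, $|Kf|\le C\|f\|_{L^2_v}$. The substitution $v\mapsto x-sv$ yields
\[
\int_{|v|\le R}\|f(t-s,x-sv,\cdot)\|_{L^2_v}\,dv\le C_Rs^{-3/2}\|f(t-s)\| .
\]
We use this for $s$ away from $0$, and the sup norm for $s$ near $0$. For any $R,\theta>0$, and at every point of the closed domain, we obtain
\begin{equation}\label{avg}
\int_{|v|\le R}|\CT Kf|\,dv\le(\theta N+C_{R,\theta}N_2)e^{-\lambda t}.
\end{equation}
By \eqref{mild}, $|w(f-\CT Kf)|\le C(\vps+[\U]_0+\delta_*N)e^{-\lambda t}$. Write $Kf=K(f-\CT Kf)+K\CT Kf$, and apply \eqref{split} and \eqref{avg} to the second term. We find $N\le C(\vps+[\U]_0)+C(\delta_*+\theta)N+C_\theta N_2$. Hence
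\begin{equation}\label{N}
N\le C(\vps+[\U]_0).
\end{equation}

\emph{Step 2. Proof of} (a). Starting from $f^0=0$, solve
\[
(\pa_t+v\cdot\nabla_x+\nu_{f^k})f^{k+1}=Kf^k+\Gamma_+(f^k,f^k)
\]
along rays, with the given initial and emitted values. By Lemma \ref{coll}, this map is a contraction in a small ball of the norm $\|w\cdot\|_\infty$, on a time interval of fixed length. In terms of $F^k=\mu+\sqrt\mu f^k$ it reads $(\pa_t+v\cdot\nabla_x+\nu_{f^k})F^{k+1}=Q_+(F^k,F^k)$, so it preserves positivity. By \eqref{N} the construction can be repeated up to time $T$. Uniqueness follows from the same contraction estimate.

\emph{Step 3. Proof of} (b). Now $\delta_*\le CM_*$, by \eqref{coup2} and \eqref{agmon}. Apply \eqref{L2b} with $(g,\zeta,\sigma)=(f,\eta,\rho)$ and $\alpha=\lambda_0$. The defects $r,q,n$ vanish, and $|f-\ell|_+\le C\delta_*(\|\rho\|+\|u\|)$. So $\CS\le C\delta_*^2\CG$ can be absorbed. This gives the first two bounds in \eqref{low}. By \eqref{agmon},
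\[
N_\eta:=\sup_te^{\lambda t}\|\nabla_z\eta(t)\|_\infty\le C\sqrt{\vps[\U]_1}.
\]

It remains to bound $N_\rho=\sup_t\max_ie^{\lambda t}\|\rho^i(t)\|_\infty$. As in \cite{CZ}, we use that the flux passed from wall to wall is a strict contraction. We have
\[
|\rho^i|\le\sqrt{2\pi}|\J^i|+C|\nabla_z\eta|,\qquad |b^i|\le\sqrt\mu|\rho^i|+C|u|w^{-1}.
\]
A ray that goes from the plate to the plate has $|v_3|\le C\delta_*\langle v'\rangle$. A ray that joins different walls has $s_b\ge1/(2|v_3|)$. Insert \eqref{mild} into $\J^i$ and use \eqref{avg}. For any $\theta>0$ this gives
\[
N_\rho\le(\gamma+C\delta_*)N_\rho+C(\vps+N_\eta)+(\theta+C\delta_*)N+C_\theta N_2,\qquad
\gamma=\sqrt{2\pi}\int_{v_3>0}v_3\mu\,e^{-\nu_0/(4v_3)}dv<1 .
\]
Since $N_2\le C\vps$, it follows from \eqref{N} that $N_\rho\le C(\vps+N_\eta)$.
\end{proof}

\section{Estimates along tangential lines}\label{s6}

We now compare two inflow solutions. Let $f$ correspond to $(f_0,\U)$ and $f^\sharp$ to $(f_0^\sharp,\U^\sharp)$, both states being admissible with the same $(m,M)$. To obtain derivatives at the same time, we translate the second solution. For small $h=(h_0,h')$ with $h_0\ge0$, and small $h_3$, put
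\[
\tilde f(z,y,v)=f^\sharp(z+h,y+h_3,v),\qquad \tilde\U(z)=\U^\sharp(z+h).
\]
Then $\tilde f$ solves \eqref{feq} for $t>-h_0$, between the walls $y=\tilde\eta-h_3$ and $y=1-h_3$, with emitted values $\tilde b$. A tilde marks the quantities attached to $\tilde f$. The operators $\CT,\CB$ always refer to $f$, and $[0,T]$ is the common time interval. Set
\begin{gather*}
D=f-\tilde f,\qquad \zeta=\eta-\tilde\eta,\qquad \xi=\pa_t\zeta,\qquad \sigma=\rho-\tilde\rho,\\
\delta=\|\zeta\|_{L^\infty_z}+|h_3|,\qquad d=\|w(f_0-f_0^\sharp)\|_\infty+m(|h|+|h_3|).
\end{gather*}
With $\ell$ as in \eqref{ell}, let $g$ solve the Volterra equation
\begin{equation}\label{gdef}
g=\CB\ell+\CT Kg .
\end{equation}
Thus $g$ solves \eqref{lin} with $S=-\nu[f]g$, with zero initial value and emitted values $\ell$. It has the integrability required in Section \ref{s3}, by \eqref{green}. Write $\J=\J[f]$, and let $\tilde\J$ be the moments of $\tilde f$ on its own walls.

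\begin{proposition}\label{comp}
If $h_3=0$, then
\begin{gather}
\|D-g\|_X+\|\J-\tilde\J-\J[g]\|_{L^2_z}\le C\big(d+M\|\U-\tilde\U\|_T\big),\label{comp1}\\
\|g\|_X+\|\J[g]\|_{L^2_z}\le C\Big\|\int_0^te^{-\nu_0(t-s)}\|(\sigma,\xi)(s)\|\,ds\Big\|_{L^2(0,T)} .\label{comp2}
\end{gather}
\end{proposition}

A \emph{line} is a curve $t\mapsto(t,x'+tv')$ with $(x',v')$ fixed. The $L^2_{z,v'}$ norm can be computed by integrating first along each line. On a line we write $\eta(t)$ for $\eta(t,x'+tv')$, and likewise for other functions. A dot denotes $\hat v\cdot\nabla_z$, so that $\om^0=v_3-\dot\eta$. By \eqref{agmon},
\begin{equation}\label{hold}
|\dot\eta(t)|\le CM\langle v'\rangle,\qquad |\dot\eta(t)-\dot\eta(t-s)|\le CM\langle v'\rangle^{2}s^{1/2}.
\end{equation}
Let $\HL$ be the Hardy--Littlewood maximal operator in $t$ along a line, functions being extended by zero outside $(0,T)$. It is bounded on $L^2$.

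The ray from height $y$ at time $t$ meets wall $i$ at the backward time $s$ exactly when $v_3=A^i(s)$, where
\[
A^0(s)=\frac{y-\eta(t-s)}s,\qquad A^1(s)=\frac{y-1}s .
\]
For a function on the walls put $\mathsf F[\varphi]=\sum_i\int\om^i_-e^{-|v|^2/8}|\varphi|\,dv$, so that $|\J[\varphi]|\le C\mathsf F[\varphi]$. Let $K_0$ be the convolution in $v$ with $|v|^{-1}e^{-c|v|^2}$, as in Lemma \ref{coll}.

\begin{lemma}\label{ops}
{\rm(i)} For $\varphi\ge0$,
\[
\|K_0\varphi\|_X+\|\CT\varphi\|_X+\|K_0\CT K_0\varphi\|_{L^2_{t,x,v}}+\|\mathsf F[\CT K_0\varphi]\|_{L^2_z}\le C\|\varphi\|_X .
\]
{\rm(ii)} Suppose that $|\beta^i(z,v)|\le e^{-c|v|^2}\beta^*(z)$ for $i=0,1$. Then at each $z$,
\[
\Big\|\iint|\CB\beta|\,dy\,dv_3\Big\|_{L^2_{v'}}+\mathsf F[\CB\beta]\le C\Big\|e^{-c|v'|^2}\int_0^te^{-\nu_0s}\beta^*(z-s\hat v)\,ds\Big\|_{L^2_{v'}},
\]
with a smaller $c$ on the right. This remains true if $E(s)$ is replaced by $e^{-\nu_0s}$.
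\end{lemma}

\begin{proof}
(i) Let $G=K_0\varphi$. The kernel of $K_0$ is at most $|v'|^{-1}e^{-c|v'|^2}e^{-cv_3^2}$, and $|v'|^{-1}e^{-c|v'|^2}\in L^1(\R^2)$. So $K_0$ maps $L^2_{v'}L^1_{v_3}$ into $L^2_v$, and
\[
G^*(z,v'):=\int\big(\|G\|_{L^1_{v_3}}+\|G\|_{L^\infty_{v_3}}\big)dy\quad\text{satisfies}\quad\|G^*\|_{L^2_{z,v'}}\le C\|\varphi\|_X .
\]
This bounds the first term. The second is bounded because free transport preserves the $L^1_{y,v_3}$ norm on a line.

For the third term we use one-dimensional dispersion, cf.\ \cite{CP}. On a line, the function $y\mapsto\int G(t-s,y-sv_3,v_3)\,dv_3$ has $L^1$ norm at most $G^*(t-s)$, and $L^\infty$ norm at most $G^*(t-s)/s$. Hence
\[
\|\CT G(t)\|_{L^2_yL^1_{v_3}}\le\int_0^ts^{-1/2}e^{-\nu_0s}G^*(t-s)\,ds .
\]
Young's inequality in $t$, followed by one more application of $K_0$, gives the bound.

For the last term consider the plate; the rigid wall is the flat case. On a line let
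\[
j(t)=\int\om^0_-e^{-|v|^2/8}\,\CT G(t,\eta(t),v_3)\,dv_3 .
\]
Substitute $y=\eta(t)-sv_3$ for $v_3$, and put $l=y-\eta(t-s)$, which is positive for $s<s_b$. With $A^0$ taken at the height $\eta(t)$, we have $v_3=A^0(s)-l/s$, and $A^0(s)$ is the mean of $\dot\eta$ over $(t-s,t)$. By \eqref{hold},
\[
\frac1s\,\om^0_-e^{-|v|^2/8}\le Ce^{-c|v'|^2}\Big(\frac l{s^2}e^{-cl^2/s^2}+s^{-1/2}\Big)\le Ce^{-c|v'|^2}\Big(\frac l{l^2+s^2}+s^{-1/2}\Big).
\]
After multiplication by $e^{-\nu_0s}$, the last bracket is decreasing in $s$, with an integral bounded independently of $l$. Moreover, $l$ depends only on $y$ and $t_1=t-s$. For any $\phi\ge0$, integrating first in $s$ with $(t_1,y)$ fixed therefore gives
\[
\int\phi\,j\,dt\le Ce^{-c|v'|^2}\int\HL\phi(t_1)\,G^*(t_1)\,dt_1 .
\]
So $\|j\|_{L^2_t}\le Ce^{-c|v'|^2}\|G^*\|_{L^2_t}$. It remains to integrate over the lines.

(ii) Consider rays that end on the plate; the rigid wall is again the flat case. For the bulk term fix $v_3$. Then $y=\eta(t-s)+sv_3$ with $s=s_b$, and the Jacobian is $|v_3-\dot\eta(t-s)|\le C\langle v\rangle$. The area formula gives the bound.

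For the flux we have $v_3=A^0(s)$ with $s=s_b$, and $(A^0)'(s)=(\dot\eta(t-s)-A^0(s))/s$. By the area formula it suffices to show that $\om_-|(A^0)'|e^{-v_3^2/8}\le C\langle v'\rangle^4$, where $\om_-$ is the weight at the starting wall. If the ray also starts on the plate, \eqref{hold} gives $\om_-\le C\langle v'\rangle^2s^{1/2}$ and $|(A^0)'|\le C\langle v'\rangle^2s^{-1/2}$. If it starts on the other wall, then $1/s\le2|v_3|$, and the Gaussian absorbs all powers of $v_3$.
\end{proof}

The next lemma transfers the $L^2$ decay to $X$, by a factorization in the manner of \cite{GMM}.

\begin{lemma}\label{res}
If $\varphi=\CT K\varphi+\psi$ and $\|\varphi\|_X<\infty$, then $\|\varphi\|_X\le C\|\psi\|_X$.
\end{lemma}

\begin{proof}
Let $\varphi_1=\varphi-\psi-\CT K\psi=(\CT K)^2\varphi$. Since $\|\nu\CT\phi\|_{L^2}\le2\|\phi\|_{L^2}$, Lemma \ref{ops} shows that $\nu\varphi_1\in L^2$. Also
\[
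\varphi_1=\CT(K\varphi_1+K\CT K\psi).
\]
So $\varphi_1$ solves \eqref{lin} with zero initial and emitted values, and with $S=K\CT K\psi-\nu[f]\varphi_1$. By \eqref{L2a} with $\alpha=0$, $\|\varphi_1\|_{L^2}\le C\|K\CT K\psi\|_{L^2}\le C\|\psi\|_X$. The displayed identity then gives $\|\nu\varphi_1\|_{L^2}\le C\|\psi\|_X$. Finally $\|\varphi_1\|_X\le C\|\nu\varphi_1\|_{L^2}$, by the Cauchy--Schwarz inequality in $(y,v_3)$.
\end{proof}

We turn to the effect of moving the walls. In the intersection of the two domains,
\[
(\pa_t+v\cdot\nabla_x+\nu_f)D=W:=KD+\Gamma_+(f+\tilde f,D)-\tilde f\,\nu[D].
\]
Define $W$ everywhere by this formula, and define $\CR$ by
\begin{equation}\label{Rdef}
D=\CB(b-\tilde b)+\CT W+\CR .
\end{equation}
Lemma \ref{coll} and \eqref{finf} give
\begin{equation}\label{triv}
|W-KD|\le CmK_0|D|,\qquad |D|+|\CB(b-\tilde b)|+|W|+|\CT W|+|\CR|\le Cme^{-\lambda t}e^{-c|v|^2}.
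\end{equation}
Let
\[
\Lambda=me^{-\lambda t}+|\nabla_z(\rho,u,\tilde\rho,\tilde u)|,\qquad\text{so that}\quad\|\Lambda\|_{L^2_z}\le CM .
\]
Let $\tilde\tau^i\in(0,t]\cup\{\infty\}$ be the hitting times for the walls of $\tilde f$, and put $\underline\tau^i=\min\{\tau^i,\tilde\tau^i\}$. For $s\le t$, let $Z^i(s)$ be the event that exactly one of $\tau^i,\tilde\tau^i$ is at most $s$. Put
\[
\CR^i(s_1)=\int_0^{s_1}e^{-\nu_0s}\Lambda(t-s)\one_{Z^i(s)}\,ds+me^{-\lambda t}\one_{Z^i(s_1)} .
\]

\begin{lemma}\label{point}
Consider a point in both closed domains, and a velocity whose backward ray enters both domains. Apart from a null set, one of the following holds.
\begin{itemize}
\item[(a)] $|\CR|\le Cd\,e^{-\nu_0t}e^{-c|v|^2}$.
\item[(b)] The ray for $\tilde f$ ends on a wall at a time in $(-h_0,0)$, and $|\CR|\le Cme^{-\nu_0t}e^{-c|v|^2}$.
\item[(c)] For some $i$ we have $\underline\tau^i\le t$, and $|\CR|\le Ce^{-c|v|^2}\CR^i(s_1)$ for every $s_1\in[\underline\tau^i,t]$.
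\end{itemize}
\end{lemma}

\begin{proof}
Suppose that all four hitting times are infinite. Then $\CR=E(t)D(0,x-tv,v)$. If the ray for $\tilde f$ meets a wall before it reaches the time $-h_0$, we have (b). Otherwise,
\[
\tilde f(0,x-tv,v)=f^\sharp_0\big(x+(h',h_3)-(t+h_0)v,v\big)+O\big(mh_0\langle v\rangle/w\big),
\]
and (a) follows from the Lipschitz bound on $f_0^\sharp$.

Suppose next that, for some $i$, exactly one of $\tau^i,\tilde\tau^i$ is finite. Then $Z^i(s_1)$ holds, and (c) follows from \eqref{triv}.

In the remaining case the ray meets the same walls in both geometries. It meets them in the same order, because its height is monotone. So it ends on the same wall $i$ in both, at $s=\tau^i$ and at $s=\tilde\tau^i$. Regard $f,\tilde f,b^i,\tilde b^i,W$ as functions of $s$ along the ray. Duhamel's formula up to $s=\underline\tau^i$ gives
\[
\CR=\begin{cases}
-\displaystyle\int_{\tau^i}^{\tilde\tau^i}\frac d{ds}\big[E(\tilde b^i-\tilde f)\big]ds,&\tau^i\le\tilde\tau^i,\\[3mm]
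-\displaystyle\int_{\tilde\tau^i}^{\tau^i}\Big(\frac d{ds}\big[E(f-\tilde b^i)\big]+EW\Big)ds,&\tilde\tau^i<\tau^i.
\end{cases}
\]
Here we used that $\tilde b^i\in H^1_z$ is absolutely continuous on almost every line. By \eqref{feq}, \eqref{bdef} and \eqref{finf}, both integrands are bounded by $Ce^{-c|v|^2}e^{-\nu_0s}\Lambda(t-s)$. This proves (c) when $s_1\ge\max\{\tau^i,\tilde\tau^i\}$. For smaller $s_1$ the event $Z^i(s_1)$ holds, and we use \eqref{triv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Estimate \eqref{comp2} follows from \eqref{gdef} and Lemmas \ref{ops} and \ref{res}. We prove \eqref{comp1} in three steps.

\emph{Step 1. The bulk.} In this step $h_3$ may be nonzero. We claim that
\begin{equation}\label{Rbulk}
\|\CR\|_X\le C(d+M\delta).
\end{equation}
Fix $(z,v)$. The heights $y$ that lie in only one domain have measure at most $2\delta$, and there we use \eqref{triv}. Case (a) of Lemma \ref{point} contributes $Cd$. For case (b), apply Lemma \ref{ops}(ii) in the geometry of $\tilde f$, whose initial time is $-h_0$, with $\beta^*=Cm\one_{\{-h_0<t<0\}}$. This gives $Cmh_0e^{-\nu_0t}$ at each $z$, and so contributes $Cd$.

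In case (c) take $s_1=t$. We have
\[
\tau^0>s\iff y>\max_{0\le s'\le s}\big(\eta(t-s')+s'v_3\big).
\]
The maxima for the two geometries differ by at most $\delta$. So $Z^0(s)$ confines $y$ to an interval of length at most $\delta$, and the same is true of $Z^1(s)$. Hence $\int\CR^i(t)\,dy\le C\delta\,\HL\Lambda(t)$. This proves \eqref{Rbulk}.

Write \eqref{Rdef} as $D=\CT KD+\CB(b-\tilde b)+\CT(W-KD)+\CR$. Apply Lemma \ref{res}, and absorb the term $Cm\|D\|_X$. We get
\begin{equation}\label{Dbulk}
\|D\|_X\le C\big(\|(\sigma,\xi)\|_{L^2_z}+d+M\delta\big).
\end{equation}
By \eqref{bdef},
\begin{equation}\label{blin}
|b-\tilde b-\ell|\le Cme^{-c|v|^2}(|\sigma|+|\xi|).
\end{equation}
If $h_3=0$, then $\delta\le C\|\U-\tilde\U\|_T$. Subtracting \eqref{gdef} from the equation for $D$ and using Lemma \ref{res} again, we obtain the bound for $D-g$ in \eqref{comp1}.

Now apply \eqref{Dbulk} to an inflow solution and its own vertical translate. Then $\sigma=\xi=0$ and $\|D\|_X\le CM|h_3|$. By Fatou's lemma every inflow solution has bounded variation in $y$, with
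\begin{equation}\label{BV}
\Big\|\int\operatorname{Var}_yf\,dv_3\Big\|_{L^2_{z,v'}}\le CM .
\end{equation}

\emph{Step 2. Aligning the walls.} Let $h_3=0$, and fix a point $z$ of the plate. Make the additional translation $h_3=-\zeta(z)$, after which the two plates meet above $z$. Denote the resulting functions by $D_z,W_z,\CR_z$. This translation at most doubles $\delta$, and increases $d$ by at most $m\delta$.

Let $O(z_1,y,v)$ be the variation of $\tilde f(z_1,\cdot,v)$ on $[y-\delta,y+\delta]$. It does not depend on $z$, and $\|O\|_X\le CM\delta$ by \eqref{BV}. Almost everywhere we have $|D_z-D|\le O$, and therefore
\begin{equation}\label{Wz}
|W_z-KD|\le CK_0(m|D|+O).
\end{equation}
At the rigid wall no translation is needed, and $D_z,W_z,\CR_z$ stand for $D,W,\CR$.

At either wall let $\underline\om=\min\{\om_-,\tilde\om_-\}$. It differs from $\om_-$ and from $\tilde\om_-$ by at most $\langle v'\rangle|\nabla_z\zeta|$. In $\J-\tilde\J$, replace both weights by $\underline\om$ and insert \eqref{Rdef} for $D_z$. Then restore the weight $\om_-$ in the terms with $\CB$ and $\CT$. By \eqref{triv}, these changes cost at most $Cm|\nabla_z\zeta|$. Subtracting \eqref{gdef}, we arrive at
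\begin{align*}
|\J-\tilde\J-\J[g]|\le{}&C\,\mathsf F\big[\CB(b-\tilde b-\ell)\big]+C\,\mathsf F\big[\CT K_0(|D-g|+m|D|+O)\big]\\
&+Cm|\nabla_z\zeta|+C\sum_{\rm walls}\int\underline\om\,e^{-|v|^2/8}|\CR_z|\,dv .
\end{align*}
The first three terms satisfy \eqref{comp1}, by Lemma \ref{ops}, \eqref{blin} and Step 1.

\emph{Step 3. The remainder on the walls.} We estimate the last term at each $z$ by Lemma \ref{point}. Cases (a) and (b) contribute $C(d+m\delta)e^{-\nu_0t}$. For (b) we use $\underline\om\le\tilde\om_-$ and Lemma \ref{ops}(ii), as in Step 1. For case (c) we fix a line and integrate in $v_3$.

Suppose first that wall $i$ is opposite to the starting wall, and take $s_1=t$. For $i=0$,
\begin{equation}\label{mono}
\tau^0>s\iff v_3<\inf_{0<s'\le s}A^0(s').
\end{equation}
For $i=1$ the condition is $v_3>\sup_{0<s'\le s}A^1(s')$. The numerator of $A^i$ has modulus at least $1/2$, so $\tilde A^i/A^i=1+O(\delta)$. Hence $Z^i(s)$ confines $v_3$ to an interval whose endpoints have ratio $1+O(\delta)$. The measure of such an interval with respect to $\langle v_3\rangle e^{-v_3^2/8}dv_3$ is at most $C\delta$. The contribution is at most $Ce^{-c|v'|^2}\delta\,\HL\Lambda(t)$.

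A ray that starts on the rigid wall never meets it again. It remains to treat rays that start on the plate, with $i=0$. Now $A^0(s)$ and $\tilde A^0(s)$ are the means of $\dot\eta$ and $\dot{\tilde\eta}$ over $(t-s,t)$, so that
\begin{equation}\label{AA}
|A^0(s)-\tilde A^0(s)|\le\min\{2\delta/s,\ \HL\dot\zeta(t)\}.
\end{equation}
For $k\ge0$, let $V_k$ be the set of $v_3$ with $\underline\om>0$ and $2^{-k-1}<\underline\tau^0\le2^{-k}$. On $V_k$, either $v_3=A^0(\underline\tau^0)$ or $v_3=\tilde A^0(\underline\tau^0)$. So \eqref{hold} gives
\[
\underline\om\le C\langle v'\rangle^22^{-k/2}\quad\text{on }V_k .
\]
On $V_k$ the infimum in \eqref{mono} may be restricted to $s'\ge2^{-k-1}$, in both geometries. By \eqref{AA},
\[
|V_k\cap Z^0(s)|\le\min\{2^{k+2}\delta,\ \HL\dot\zeta(t)\}.
\]
Choose $s_1=\min\{t,2^{-k}\}$. Use the first of these two bounds for the integral in $\CR^0(s_1)$, and the second for the other term. Then
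\[
\int_{V_k}\underline\om\,\CR^0(s_1)\,dv_3\le C\langle v'\rangle^22^{-k/2}\Big(2^k\delta\int_0^{2^{-k}}\Lambda(t-s)\,ds+m\HL\dot\zeta(t)\Big)\le C\langle v'\rangle^22^{-k/2}\big(\delta\HL\Lambda+m\HL\dot\zeta\big)(t).
\]
This is summable in $k$. The set $\{1<\underline\tau^0\le t\}$ is treated in the same way with $s_1=t$, using $\underline\om\le C\langle v'\rangle$ and the factor $e^{-\nu_0s}$.

Altogether, case (c) contributes at most $C\int e^{-c|v'|^2}(\delta\HL\Lambda+m\HL\dot\zeta)\,dv'$. The $L^2_z$ norm of this function is at most $C(M\delta+m\|\nabla_z\zeta\|_{L^2_z})\le CM\|\U-\tilde\U\|_T$. This proves \eqref{comp1}.
\end{proof}

\section{Stability and regularity}\label{s7}

We now return to the coupled problem. By \eqref{low}, if $\vps$ and $M_*$ are small, the wall state of a small solution is admissible with
\begin{equation}\label{mM}
m=C\sqrt{\vps(\vps+[\U]_1)},\qquad M=C(\vps+[\U]_1).
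\end{equation}

\begin{proposition}\label{stab}
{\rm(a)} Let $(f,\U)$ and $(f^\sharp,\U^\sharp)$ be small solutions. In the notation of Section \ref{s6}, with $h_3=0$,
\begin{equation}\label{st}
\|D\|_X+\|\U-\tilde\U\|_T\le C\big(d+\|\zeta(0)\|_\CH\big).
\end{equation}
{\rm(b)} Every small solution satisfies
\begin{equation}\label{apriori}
\sup_{t\le T}e^{\lambda t}\|wf(t)\|_\infty+[\U]_0+[\U]_1\le C\vps .
\end{equation}
\end{proposition}

\begin{proof}
(a) Apply \eqref{L2b} with $\alpha=0$ to $(g,\zeta,\sigma)$, where $g$ is given by \eqref{gdef}. We have $g(0)=0$ and $|g-\ell|_+=0$, and the source $S=-\nu[f]g$ is absorbed by $\CG$.

Subtract the relations \eqref{coup} for the two solutions. In the emitted parts use \eqref{blin} and $|\om_+-\tilde\om_+|\le\langle v'\rangle|\nabla_z\zeta|$. This gives
\[
|r|+|q|\le C|\J-\tilde\J-\J[g]|+Cm(|\sigma|+|\nabla_z\zeta|).
\]
By \eqref{mass}, $n=\iint\sqrt\mu\,(g-D)\,dx\,dv$, so that $\|n\|_{L^2_t}\le C\|D-g\|_X$. Hence \eqref{L2b} and \eqref{comp1} yield
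\[
\|\U-\tilde\U\|_T\le C\big(\|\zeta(0)\|_\CH+d+M\|\U-\tilde\U\|_T\big).
\]
We absorb the last term, and then bound $D$ by \eqref{Dbulk}.

(b) Compare the solution with its own translate, so that $d=m|h|$. We have
\begin{equation}\label{init}
\|\zeta(0)\|_\CH\le Cm|h| .
\end{equation}
For a translation in $x'$ this is clear. For a translation in $t$ it follows from Duhamel's formula for the plate, because $(\eta_0,\eta_1)$ lies in the domain $H^4\times H^2$ of the generator and $|\Pi|\le Cm$. Divide \eqref{st} by $|h|$ and let $h\to0$. We obtain $\|\nabla_z\U\|_T\le Cm$. By \eqref{low} and \eqref{mM},
\[
[\U]_1\le C\vps+C\sqrt{\vps(\vps+[\U]_1)} .
\]
So $[\U]_1\le C\vps$ and $m\le C\vps$. Now \eqref{finf} completes the proof.
\end{proof}

\section{The global existence}\label{s8}

The function $f(T)$ need not be Lipschitz, so the problem cannot simply be restarted at time $T$. Instead we extend the wall state, keeping its history.

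\begin{theorem}\label{local}
There is $c_1\in(0,1)$ such that the following holds for small $\vps$. Suppose that $T=0$, or that $T\ge c_1$ and a small solution is given on $[0,T]$. Then there is a small solution on $[0,T+T_1]$ extending it, where $T_1=c_1e^{-2\lambda T}$.
\end{theorem}

\begin{proof}
Let $m=C_1\vps$ and $M=C_2\vps$, where $1\ll C_1\ll C_2$ will be fixed below. The constants $C$ in this proof do not depend on $C_1,C_2,c_1$. Let $\mathcal X$ be the set of wall states on $[0,T+T_1]$ that extend the given one and are admissible with parameters $(m,M)$. It is complete for $\|\cdot\|_{T+T_1}$, since the bounds defining it are lower semicontinuous.

The set $\mathcal X$ is not empty if $C_1$ is large. For $T=0$, take $\rho=0$ and let $\eta$ solve the free plate equation. For $T>0$, use \eqref{apriori} and put $\U(T+s)=4\U(T-s/2)-3\U(T-s)$.

Given $\U\in\mathcal X$, let $f$ be the inflow solution and $\J=\J[f]$. Define $\U^*=(\eta^*,\rho^*)$ by
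\[
m_p\pa_t^2\eta^*+\CA\eta^*=\Pi(\nabla_z\eta,\J),\qquad (\eta^*,\pa_t\eta^*)|_{t=0}=(\eta_0,\eta_1),\qquad \rho^*=\Phi(\nabla_z\eta^*,\J).
\]
By causality, $\U^*=\U$ on $[0,T]$. We shall use the elementary bound
\begin{equation}\label{plate}
\|\phi(t)\|_\CH\le C\|\phi(t_0)\|_\CH+C\int_{t_0}^t\|m_p\pa_t^2\phi+\CA\phi\|\,ds,\qquad 0\le t-t_0\le1 .
\end{equation}

\emph{Step 1. Regularity.} Compare $f$ with its translate by $h$, using Proposition \ref{comp}. Split the source in \eqref{comp2} at the time $T-h_0$. The earlier part contributes $C\vps|h|$, by \eqref{apriori}. The later part lives on an interval of length at most $T_1$, and contributes $CT_1M|h|$. Hence
\[
\|\nabla_z\J\|_{L^2_z}\le C(m+T_1M+M^2).
\]
In particular $\|\nabla_z\Pi\|_{L^2_z}\le CM$. Apply \eqref{plate} to $\eta^*-\eta^*(\cdot+h)$ from the time $t_0=\max\{T-h_0,0\}$. At that time this difference is at most $Cm|h|$, by \eqref{apriori} or \eqref{init}. Thus $\|\nabla_z\eta^*\|_\CH\le C(m+\sqrt{T_1}M)$ on $[T,T+T_1]$.

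Moreover $|\nabla_z\rho^*|\le C(|\nabla_z^2\eta^*|+|\nabla_z\J|)$, and $\|\U^*\|_{T+T_1}\le Cm$ by \eqref{finf} and \eqref{plate}. Therefore
\begin{equation}\label{self1}
[\U^*]_1\le C\big(m+\sqrt{T_1}M+M^2\big).
\end{equation}

\emph{Step 2. Uniform bound.} Let $T\le t\le T+T_1$, and consider the incident velocities at a point of a wall. If the backward ray reaches the time $T$ without meeting a wall, then $|wf|\le\|wf(T)\|_\infty+CT_1m\langle v\rangle$. The other velocities contribute at most $CT_1m$ to $\J$, by \eqref{finf} and Lemma \ref{ops}(ii). So
\[
\|\J(t)\|_\infty\le C\vps e^{-\lambda T}+CT_1m .
\]
By \eqref{agmon} and Step 1, $\|\nabla_z\eta^*(t)\|_\infty\le C\vps e^{-\lambda T}+C\sqrt{T_1}M$. Since $e^{\lambda T}\sqrt{T_1}=\sqrt{c_1}$, we get
\begin{equation}\label{self0}
[\U^*]_0\le C\vps+C\sqrt{c_1}M .
\end{equation}
Choose $C_1$ large, then $C_2$ large, and then $c_1$ and $\vps$ small. By \eqref{self1} and \eqref{self0}, $\U^*\in\mathcal X$.

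\emph{Step 3. Convergence.} Let $\U,\tilde\U\in\mathcal X$, and apply Proposition \ref{comp} with $h=0$ and $d=0$. The two states agree up to time $T$, so
\[
\|\J-\tilde\J\|_{L^2_z}\le C(T_1+M)\|\U-\tilde\U\|_{T+T_1}.
\]
The two forces differ only after time $T$, and their difference has $L^2_z$ norm at most $C\|\U-\tilde\U\|_{T+T_1}$. We use \eqref{plate} for $\eta^*-\tilde\eta^*$, and then the Lipschitz bound for $\Phi$. This gives
\[
\|\U^*-\tilde\U^*\|_{T+T_1}\le C\big(\sqrt{T_1}+M\big)\|\U-\tilde\U\|_{T+T_1}.
\]
For small $c_1$ and $\vps$ the map $\U\mapsto\U^*$ is a contraction. Its fixed point satisfies \eqref{coup2}. The resulting solution satisfies \eqref{small} if $\vps$ is small, by \eqref{finf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The times $T_{(0)}=0$, $T_{(k+1)}=T_{(k)}+c_1e^{-2\lambda T_{(k)}}$ tend to infinity. So Theorem \ref{local} produces a global solution that is small on every interval. It is non-negative by Proposition \ref{Linf}, and it satisfies \eqref{apriori}.

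The bound on $[\U]_1$ controls $\|\pa_t^2\eta\|$, so the plate equation gives $\|\eta\|_{H^4}\le C\vps$. This proves \eqref{reg}. Estimate \eqref{decay} follows from \eqref{apriori} and from interpolation between \eqref{low} and \eqref{reg}. Finally, \eqref{st} with $h=0$ is \eqref{lip}, and it implies uniqueness.
\end{proof}

\section{Appendix}

We use the following standard facts for hard spheres; see \cite{Gl} and \cite[Lemmas 3 and 5]{Guo}. One has $\nu\sim\langle v\rangle$ and $(Lg,g)\ge c\|\nu^{1/2}(\FI-\FP)g\|^2$. The operator $K$ is symmetric, and its kernel satisfies
\begin{equation}\label{kernel}
|k(v,v_*)|\le\frac{Ce^{-c|v-v_*|^2}}{|v-v_*|},\qquad \int|k(v,v_*)|\frac{w(v)}{w(v_*)}e^{c|v-v_*|^2}dv_*\le\frac C{\langle v\rangle}.
\end{equation}
Moreover,
\[
|w\Gamma_+(f,g)|\le C\nu\|wf\|_\infty\|wg\|_\infty,\qquad |\nu[f]|\le C\nu\|wf\|_\infty .
\]

\begin{lemma}\label{coll}
Let $K_0$ be the convolution with $|v|^{-1}e^{-c|v|^2}$, where $c$ is small. In addition to the bounds above, $\Gamma_+(f,g)=\Gamma_+(g,f)$, and
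\[
|Kg|\le CK_0|g|,\qquad |\Gamma_+(f,g)|+|f\,\nu[g]|\le C\|wf\|_\infty K_0|g| .
\]
For each $\theta>0$ there are $R$ and $C_\theta$ such that
\begin{equation}\label{split}
|wKg|\le\theta\|wg\|_{L^\infty_v}+C_\theta\int_{|v|\le R}|g|\,dv .
\end{equation}
\end{lemma}

\begin{proof}
For hard spheres, $p$ is uniformly distributed on the sphere with diameter $[v,v_*]$, and $p_*$ is its antipode. This gives the symmetry. Carleman's representation reads
\[
\Gamma_+(f,g)(v)=2\int_{\R^3}\frac{g(p)}{|p-v|}\int_{(p_*-v)\perp(p-v)}\sqrt{\mu(v_*)}f(p_*)\,dS(p_*)\,dp,\qquad v_*-p_*=p-v .
\]
Since $|v_*|^2+|p_*|^2\ge|p-v|^2/2$, we have
\[
\sqrt{\mu(v_*)}\,w(p_*)^{-1}\le Ce^{-\vartheta|p-v|^2/4}e^{-\vartheta|p_*|^2/2}.
\]
The integral of the last factor over any plane is bounded, which proves the estimate for $\Gamma_+$. The estimate for $f\nu[g]$ follows from $w(v)^{-1}\sqrt{\mu(v_*)}\le Ce^{-\vartheta|v-v_*|^2/2}$.

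For \eqref{split}, the regions $|v|>R/2$, $|v-v_*|>R/2$ and $|v-v_*|<\theta'$ contribute at most $\theta\|wg\|_\infty$, by \eqref{kernel}, if $R$ is large and then $\theta'$ is small. On the remaining region $w(v)k(v,v_*)$ is bounded and $|v_*|\le R$.
\end{proof}

\begin{lemma}[Ne\v cas \cite{Ne}; see also \cite{AG}]\label{necas}
Let $\mathcal O$ be a bounded Lipschitz domain. For each integer $k\ge0$,
\[
\|\phi\|_{H^{-k}(\mathcal O)}\le C\big(\|\nabla\phi\|_{H^{-k-1}(\mathcal O)}+\|\phi\|_{H^{-k-1}(\mathcal O)}\big).
\]
Applying this with $k=0,1,2$ gives $\|\phi\|_{L^2(\mathcal O)}\le C(\|\nabla^3\phi\|_{H^{-3}(\mathcal O)}+\|\phi\|_{H^{-1}(\mathcal O)})$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack, Variational methods for the kinetic Fokker--Planck equation, \emph{Anal. PDE} 17 (2024), 1953--2010.

\bibitem{AG} C.~Amrouche and V.~Girault, Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension, \emph{Czechoslovak Math. J.} 44 (1994), 109--140.

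\bibitem{BS} D.~Breit and S.~Schwarzacher, Compressible fluids interacting with a linear-elastic shell, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 495--562.

\bibitem{BKLM} M.~Bukal, I.~Kukavica, L.~Li and B.~Muha, Exponential decay of solutions to a fluid-plate model with small initial data, arXiv:2607.23756.

\bibitem{CKL} Y.~Cao, C.~Kim and D.~Lee, Global strong solutions of the Vlasov--Poisson--Boltzmann system in bounded domains, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 1027--1130.

\bibitem{CMP} S.~Caprino, C.~Marchioro and M.~Pulvirenti, Approach to equilibrium in a microscopic model of friction, \emph{Comm. Math. Phys.} 264 (2006), 167--189.

\bibitem{CP} F.~Castella and B.~Perthame, Estimations de Strichartz pour les \'equations de transport cin\'etique, \emph{C. R. Acad. Sci. Paris S\'er. I} 322 (1996), 535--540.

\bibitem{CDEG} A.~Chambolle, B.~Desjardins, M.~J.~Esteban and C.~Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, \emph{J. Math. Fluid Mech.} 7 (2005), 368--404.

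\bibitem{CDL} S.~Chang, R.~Duan and S.~Liu, On a free boundary problem of the Boltzmann equation, arXiv:2607.24053.

\bibitem{CZ} Z.~Chang and M.~Zhong, Non-isothermal plane Couette flow for the Boltzmann equation in three dimensions, arXiv:2611.08159.

\bibitem{DHHM} H.~Dietert, F.~H\'erau, H.~Hutridurga and C.~Mouhot, Quantitative geometric control in linear kinetic theory, arXiv:2209.09340.

\bibitem{DZ} R.~Duan and Z.~Zhang, Solutions to a moving boundary problem on the Boltzmann equation, arXiv:1812.04797.

\bibitem{EGKM} R.~Esposito, Y.~Guo, C.~Kim and R.~Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, \emph{Comm. Math. Phys.} 323 (2013), 177--239.

\bibitem{Gl} R.~T.~Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, Philadelphia, 1996.

\bibitem{Gr} C.~Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, \emph{SIAM J. Math. Anal.} 40 (2008), 716--737.

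\bibitem{GH} C.~Grandmont and M.~Hillairet, Existence of global strong solutions to a beam-fluid interaction system, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 1283--1333.

\bibitem{GMM} M.~P.~Gualdani, S.~Mischler and C.~Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017).

\bibitem{Guo} Y.~Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{GKTT} Y.~Guo, C.~Kim, D.~Tonon and A.~Trescases, BV-regularity of the Boltzmann equation in non-convex domains, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 1045--1093.

\bibitem{Kim} C.~Kim, Formation and propagation of discontinuity for Boltzmann equation in non-convex domains, \emph{Comm. Math. Phys.} 308 (2011), 641--701.

\bibitem{Liu} Y.~Liu, Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam, arXiv:2610.22090.

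\bibitem{MT} D.~Maity and T.~Takahashi, Existence and uniqueness of strong solutions for the system of interaction between a compressible Navier--Stokes--Fourier fluid and a damped plate equation, arXiv:2006.00488.

\bibitem{Ne} J.~Ne\v cas, Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives, in \emph{\'Equations aux d\'eriv\'ees partielles}, Presses de l'Universit\'e de Montr\'eal, 1966, 102--128.

\bibitem{TA} T.~Tsuji and K.~Aoki, Decay of a linear pendulum in a collisional gas: spatially one-dimensional case, \emph{Phys. Rev. E} 89 (2014), 052129.

\end{thebibliography}

\end{document}
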